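\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\newtheorem{lettercor}[letterthm]{Corollary}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
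\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Profinite detection of geometric decompositions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study closed aspherical $n$-manifolds, $n\geq 3$, glued from pieces that fibre over negatively curved locally symmetric spaces. An isomorphism between profinite completions of their fundamental groups matches up the pieces. If one of the groups is good, or the bases have dimension at most three, it also matches up the graphs along which the pieces are glued. By contrast, for every $n\geq 4$ the JSJ graph is not a profinite invariant of closed aspherical $n$-manifolds with residually finite fundamental group.
\end{abstract}

A closed aspherical 3-manifold is assembled from geometric pieces according to a finite graph, and Wilton and Zalesskii proved that, in the orientable case, this structure is visible in the profinite completion $\wh{\pi_1M}$ \cite[Theorem 4.3]{WZ19}. The JSJ decomposition is not special to dimension three: Kropholler constructed an analogue for Poincar\'e duality groups \cite{Kro}, and there are many manifolds of higher dimension whose JSJ pieces are geometric \cite{FLS,Hil,NP}. This suggests the following question.

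\begin{question}\label{question}
Let $M$ be a closed aspherical manifold of dimension $n\geq 3$ with residually finite fundamental group. How much of the decomposition of $M$ is determined by $\wh{\pi_1M}$?
\end{question}

Our positive results concern manifolds with a \emph{rank-one decomposition} (Definition \ref{defn: decomposition}). Roughly, these can be cut along infranilmanifolds into pieces, each of which fibres with infranil fibre over a negatively curved locally symmetric orbifold of finite volume, called its \emph{base}. We impose a linearity condition on the pieces, which is automatic when they are virtually products with tori. The class contains every closed, orientable, irreducible 3-manifold whose fundamental group is not virtually soluble. It also contains the graph manifolds of Frigerio--Lafont--Sisto \cite{FLS} and the cusp-decomposable manifolds of Nguyen Phan \cite{NP}. The bases may be real, complex, quaternionic or octonionic hyperbolic, and need not be arithmetic.

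\begin{letterthm}\label{introthm: pieces}
Let $M,N$ be closed aspherical $n$-manifolds with rank-one decompositions, and let $f:\wh{\pi_1M}\to\wh{\pi_1N}$ be an isomorphism. There is a bijection $X_i\leftrightarrow Y_i$ between the pieces of $M$ and of $N$ such that $f$ takes the closure of $\pi_1X_i$ to a conjugate of the closure of $\pi_1Y_i$. The decompositions have the same number of hypersurfaces. If this number is not zero, the bases of $X_i$ and $Y_i$ are modelled on the same symmetric space.
\end{letterthm}

The proof in \cite{WZ19} depends on the fact that 3-manifold groups are \emph{good}: they have the same cohomology with finite coefficients as their profinite completions. Theorem \ref{introthm: pieces} needs no such assumption. Goodness is, however, one way to recover the rest of the graph.

\begin{letterthm}\label{introthm: graph}
In Theorem \ref{introthm: pieces}, suppose either that $\pi_1M$ is good, or that the bases of the pieces of $M$ have dimension at most three. Then $f$ induces an isomorphism of profinite Bass--Serre trees. In particular, the bijection between the pieces extends to an isomorphism of the underlying graphs.
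\end{letterthm}

Nothing further is assumed about $N$. The case $n=3$ is the theorem of Wilton and Zalesskii (see Remark \ref{rem: dimension three}). Here is an application in every dimension. Recall that the graph manifolds of \cite{FLS} are glued from products of tori with real hyperbolic manifolds of dimension at least three that have toral cusps.

\begin{lettercor}\label{introcor: FLS}
Let $M$ be such a graph manifold, and suppose that the fundamental groups of its bases are virtually compact special. Then the conclusion of Theorem \ref{introthm: graph} holds for $M$ and every $N$ as in Theorem \ref{introthm: pieces}.
\end{lettercor}
\begin{proof}
Let $m$ be sufficiently divisible. Killing the $m$th powers in the cusp subgroups of a base yields a virtually special, hence residually finite, group \cite[Theorem 15.6]{Wise}, \cite[Theorem 2]{Ein}, in which the cusp subgroups embed modulo $m$th powers \cite{Osin}. So any finite-index subgroup of the group of a piece contains, for all sufficiently divisible $m$, a finite-index normal subgroup meeting each boundary group $C$ in $mC$. The boundary groups are maximal abelian in the groups of the pieces, and so separable in them. Hence the splitting of $\pi_1M$ is efficient. Its vertex groups are good \cite[Proposition 3.2]{WZ17}, and so $\pi_1M$ is good \cite[Proposition 4.3]{WZ10}.
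\end{proof}

The hypothesis of the corollary holds for arithmetic bases; see \cite{BHW} and \cite[\S4]{Zal}. Theorem \ref{introthm: pieces} is deduced from a statement about finite $p$-quotients for a single prime $p$, which strengthens \cite{WZ19} in dimension three as well.

\begin{letterthm}\label{introthm: pro-p}
Let $M,N$ be closed aspherical $n$-manifolds with rank-one decompositions. For all but finitely many primes $p$ they have finite covers $M_p,N_p$ with the following property. If $M',N'$ are finite covers of $M_p,N_p$, then the conclusion of Theorem \ref{introthm: pieces} holds for every isomorphism between the pro-$p$ completions of $\pi_1M'$ and $\pi_1N'$, and corresponding pieces have isomorphic pro-$p$ completions. If the bases of $M$ have dimension at most three, the isomorphism also induces an isomorphism of pro-$p$ Bass--Serre trees.
\end{letterthm}

One might hope that the theorem of \cite{WZ19} holds as it stands for all the manifolds in Question \ref{question}. It does not, even if the pieces are locally symmetric.

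\begin{letterthm}\label{introthm: counterexample}
For every $n\geq 4$ there are arbitrarily large finite families of closed, orientable, aspherical $n$-manifolds whose fundamental groups are residually finite and have isomorphic profinite completions, but whose JSJ graphs are pairwise non-isomorphic. All the pieces are copies of the product of one Hilbert modular surface with an $(n-4)$-torus.
\end{letterthm}

In dimension three much has been learned since \cite{WZ19}. Wilkes treated manifolds with boundary \cite{Wil18b}. He also proved a pro-$p$ statement for certain graph manifolds, and found the numbers of pieces and tori when all pieces are hyperbolic \cite{Wil18a}. Xu showed that a compact orientable 3-manifold with empty or toral boundary is determined by its finite quotients up to finite ambiguity \cite{Xu24}, and recently that lattices in $\mathrm{PSL}_2(\mathbb{C})$ are distinguished from each other \cite{Xu26}. In dimension four, Ma and Wang showed that most geometries of closed geometric manifolds are detected \cite{MW}. We know of no earlier results on the detection of non-trivial decompositions in dimensions above three.

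Three points are left open here. We do not know whether the additional hypothesis of Theorem \ref{introthm: graph} is needed for rank-one decompositions, whether the closures in Theorem \ref{introthm: pieces} are always the full profinite completions of the groups of the pieces, or whether Theorem \ref{introthm: pieces} has an analogue for non-geometric JSJ pieces.

We follow the plan of \cite{WZ19}, which is to show that each vertex group of one splitting fixes a vertex in the tree of the other. The tools used there, goodness and acylindricity, are not available for general lattices. We replace them by local rigidity. A splitting of a discrete group allows one to bend its representations \cite{JM}, and we prove an infinitesimal version of bending for arbitrary actions on pro-$p$ trees. Applied to the adjoint representation of a lattice, regarded as a $p$-adic representation, it contradicts the vanishing theorems of Weil and Garland--Raghunathan. In particular, we obtain a proof of the theorem of \cite{WZ19} that does not use the work of Agol and Wise.

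\section{Preliminaries on pro-$p$ groups}

Throughout, $p$ is an odd prime and $\Gamma_{(p)}$ is the pro-$p$ completion of $\Gamma$. Subgroups of profinite groups are closed, and their cohomology is continuous.

\subsection{Pro-$p$ trees}

All our profinite graphs $T=V\sqcup E$ have closed edge set. Such a graph is a \emph{pro-$p$ tree} if the complex of continuous cochains
\begin{equation}\label{eq: tree}
0\to B\to C(V,B)\to C(E,B)\to 0
\end{equation}
is exact for $B=\F_p$, and hence for every finite abelian $p$-group $B$. It is a \emph{profinite tree} if this holds for all finite abelian $B$.

Let a pro-$p$ group $K$ act on a pro-$p$ tree $T$. A subgroup is \emph{elliptic} if it fixes a vertex, and $\wt K$ is the subgroup generated by the vertex stabilizers. We use the following standard facts; see \cite[\S\S2--3]{RZ} or \cite[Chapters 2 and 4]{Rib}. The first two also hold for profinite groups acting on profinite trees.

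\begin{enumerate}[(T1)]
\item If $E\neq\emptyset$ then every vertex lies on an edge, and $E$ is not a union of two non-empty closed sets with no endpoint in common.
\item Connected closed subgraphs are subtrees. Two vertices lie in a smallest subtree $[v,w]$. The fixed set of a subgroup is empty or a subtree. So a subgroup that fixes distinct vertices $v,w$ fixes $[v,w]$, and in particular an edge at $v$.
\item Finite $p$-groups are elliptic. An elliptic subgroup fixes a vertex in every subtree that it preserves (since a minimal invariant subtree with more than one vertex is unique).
\item If $R\lhd K$ is generated by elliptic subgroups then $R\backslash T$ is a pro-$p$ tree. The group $K/\wt K$ acts freely on $\wt K\backslash T$ and is free pro-$p$.
\item If $K$ is neither elliptic nor soluble and the edge stabilizers are soluble, then $K$ has a non-abelian free pro-$p$ subgroup acting freely.
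\item If $K$ is not elliptic then $U\neq\wt U$ for some open normal subgroup $U$.
\end{enumerate}

For a finite $K$-module $B$ of $p$-power order, (\ref{eq: tree}) gives a connecting map $\delta:C(E,B)^K\to H^1(K,B)$. Classes in its image vanish on elliptic subgroups, since evaluation at a fixed vertex splits (\ref{eq: tree}). For $B=\F_p$ the image is all of $H^1(K/\wt K,\F_p)$: indeed, $K/\wt K$ acts freely on $\wt K\backslash V$, so $C(\wt K\backslash V,\F_p)$ is coinduced.

\begin{lemma}\label{lem: free quotient}
Let a non-soluble pro-$p$ group $K$ act on $T$ with soluble edge stabilizers and no fixed vertex, and let $Q_1,\ldots,Q_s$ be non-elliptic subgroups. There is an open normal subgroup $U$ such that $U/\wt U$ is non-abelian and each $Q_i\cap U$ has infinite image in it.
\end{lemma}
\begin{proof}
If $H\leq K$, any homomorphism $H/\wt H\to\F_p$ is $\delta(a)$ for some $a\in C(E,\F_p)^H$. The stabilizer $U_a$ of $a$ in $K$ is open, and the homomorphism extends to $U_a/\wt U_a$. Apply this to two independent homomorphisms on the free subgroup given by (T5), and to a non-zero homomorphism on an open subgroup of each $Q_i$, given by (T6). We obtain open subgroups $U_0,\ldots,U_s$ such that $U_0/\wt U_0$ has rank at least two, and $Q_i\cap U_i$ has non-trivial, hence infinite, image in $U_i/\wt U_i$. Any open normal subgroup $U$ contained in all of them will do, because $\wt U\leq\wt U_i$.
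\end{proof}

A non-abelian free pro-$p$ group has no non-trivial nilpotent normal subgroup, so we deduce the following.

\begin{corollary}\label{cor: normal elliptic}
If a non-soluble pro-$p$ group acts on a pro-$p$ tree with soluble edge stabilizers, then its nilpotent normal subgroups are elliptic.
\end{corollary}

\subsection{Bending}

In the next result the quotient $K\backslash T$ need not be finite.

\begin{proposition}\label{prop: bending}
Let a finitely generated, non-soluble pro-$p$ group $K$ act on $T$ with soluble edge stabilizers and no fixed vertex. Let $W\cong\Z_p^d$ be a $K$-module such that $K$ acts trivially on $W/pW$ and each edge stabilizer fixes a non-zero vector. Let $Q_1,\ldots,Q_s$ be finitely generated nilpotent subgroups. Then there are an open normal subgroup $U$ and a non-zero class in $H^1(U,W\otimes\Q_p)$ that vanishes on $U\cap Q_i^g$ for all $i$ and all $g\in K$.
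\end{proposition}
\begin{proof}
For an open subgroup $U$, let $r(U)$ be the rank of $U/\wt U$. Let $Z(U)$ be the $\Z_p$-module of cocycles $U\to W$ that are coboundaries on every vertex stabilizer. It is free of finite rank, and we first claim that
\begin{equation}\label{eq: rank}
\operatorname{rank}Z(U)\geq r(U)/p^d .
\end{equation}

Let $Z_k$ be the corresponding finite group of cocycles $U\to W/p^kW$, and let $B_k$ be its image in $\mathrm{Hom}(U,W/pW)$. For an edge $e$, choose $w_e\in W\smallsetminus pW$ fixed by $U_e$. Since $E$ is an inverse limit of finite $U$-sets, there is one of these in which the stabilizer of the image of $e$ fixes $w_e$ modulo $p^k$. So $e\mapsto w_e$ extends to a continuous equivariant map from an invariant clopen neighbourhood of $e$ to the orbit of $w_e$ in $W/p^kW$. By compactness we can patch such maps together to obtain $\sigma\in C(E,W/p^kW)^U$ whose reduction modulo $p$ is nowhere zero.

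The level sets $E_w$ of this reduction, for $0\neq w\in W/pW$, are clopen and $U$-invariant. Since $\delta(C(E,\F_p)^U)$ has dimension $r(U)$, there is a $w$ for which $\delta(C(E_w,\F_p)^U)$ has dimension at least $r(U)/p^d$. Given $a\in C(E_w,\F_p)^U$, lift it to $a'\in C(E_w,\Z/p^k)^U$ and extend by zero. Then $\delta(a'\sigma)$ is represented by an element of $Z_k$ that reduces to $\delta(a)\otimes w$. Hence $\dim B_k\geq r(U)/p^d$. The finite-dimensional spaces $B_k$ decrease, so they stabilize, and by compactness $Z(U)=\varprojlim Z_k$ maps onto their intersection. This proves (\ref{eq: rank}).

Elements of $Z(U)$ are coboundaries on $U\cap Q_i^g$ whenever $Q_i$ is elliptic, so we may assume that no $Q_i$ is. Take $U_0$ from Lemma \ref{lem: free quotient}, and let $U_j\lhd K$ be the preimage of the $j$th term of the Frattini series of $U_0/\wt U_0$. Then $\wt U_j=\wt U_0$, so $r(U_j)\geq[U_0:U_j]$ by the Schreier formula. On the other hand,
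\[
|Q_i\backslash K/U_j|=\frac{[K:U_j]}{[Q_i:Q_i\cap U_j]}=o([K:U_j]).
\]
The subgroups of $Q_i$ have boundedly many generators. So requiring a cocycle to vanish on $U_j\cap Q_i^g$, for every $i$ and one $g$ in each double coset, imposes $o([K:U_j])$ linear conditions. The coboundaries have dimension at most $d$, and the result follows from (\ref{eq: rank}) for large $j$.
\end{proof}

\section{Rank-one decompositions}

\subsection{Lattices and pieces}

Let $\X$ be a negatively curved symmetric space and $L$ a lattice in $\mathrm{Isom}(\X)$. We call the maximal parabolic subgroups of $L$ its \emph{cusp groups}. The complexified Lie algebra of $\mathrm{Isom}(\X)$ has an $L$-invariant form $\g$ over a number field $k\subseteq\mathbb{C}$. For $\X\neq\HH^2$ this follows from local rigidity, and for $\X=\HH^2$ we arrange it by deforming $L$. If $\X=\HH^3$ we enlarge $k$ so that $\g=\mathfrak{sl}_2(k)\oplus\mathfrak{sl}_2(k)$. Regarding $\g$ as a semisimple Lie algebra over $\Q$, we obtain a faithful rational representation $\Ad$ of $L$. The Fitting subgroup (maximal nilpotent normal subgroup) of each cusp group acts unipotently.

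\begin{theorem}[Weil, Garland, Garland--Raghunathan \cite{Weil,Gar,GR}]\label{thm: rigidity}
If $\X\neq\HH^2$ and $L'$ has finite index in $L$, then a class in $H^1(L',\g)$ that vanishes on every cusp group of $L'$ is zero.
\end{theorem}

\begin{definition}\label{defn: piece}
A \emph{rank-one piece} is a compact aspherical manifold, with aspherical $\pi_1$-injective boundary components, whose fundamental group $A$ has the following properties.
\begin{enumerate}[(i)]
\item There is an exact sequence $1\to P\to A\to L\to 1$, where the \emph{fibre} $P$ is finitely generated and virtually nilpotent, and the \emph{base} $L$ is a lattice as above.
\item The boundary groups are the preimages of the cusp groups, and are virtually nilpotent.
\item There is a faithful representation $A\to\GL_d(\Q)$ in which $P$ is virtually unipotent and the Fitting subgroups of the boundary groups are unipotent.
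\end{enumerate}
The piece is \emph{Seifert} if $\X=\HH^2$, and \emph{rigid} otherwise.
\end{definition}

\begin{example}\label{ex: products}
Condition (iii) is automatic if $A$ has a finite-index subgroup $P_0\times L_0$ with $P_0$ free abelian of finite index in $P$. We may take $P_0$ normal in $A$. By transfer, the extension class vanishes in $H^2(A/P_0,P_0\otimes\Q)$, so $A$ acts affinely on $P_0\otimes\Q$ with $P_0$ acting by translations. The Fitting subgroup of a boundary group contains $P_0$ and is nilpotent, so it acts unipotently. The sum of this representation and $\Ad$ is faithful, as $A$ is torsion-free.

Condition (iii) also holds for closed Seifert 3-manifolds with hyperbolic base. A finite cover is a circle bundle pulled back from the torus, so its group embeds in the product of a surface group and a torsion-free nilpotent group; now induce.
\end{example}

\begin{definition}\label{defn: decomposition}
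Let $M$ be a closed aspherical manifold of dimension $n\geq3$. A \emph{rank-one decomposition} of $M$ is a finite, possibly empty, family of disjoint closed hypersurfaces that cuts $M$ into rank-one pieces, such that adjacent Seifert vertices of the Bass--Serre tree $T_M$ have incommensurable fibres.
\end{definition}

One-sided hypersurfaces are allowed; they correspond to edges of $T_M$ that are inverted. Edge groups have Hirsch length $n-1$, and the fibres of Seifert pieces have Hirsch length $n-2$. The \emph{profinite Bass--Serre tree} is $\wh T_M=\varprojlim\Delta\backslash T_M$, where $\Delta$ runs over the finite-index normal subgroups of $\pi_1M$ that act without inversions. Its stabilizers in $\wh{\pi_1M}$ are the conjugates of the closures of the stabilizers of $T_M$. If there are no inversions, using subgroups of $p$-power index gives in the same way the \emph{pro-$p$ Bass--Serre tree}.

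\subsection{Neat covers}

\begin{definition}
A finite cover $M'$ of $M$, with the lifted decomposition, is \emph{$p$-neat} if:
\begin{enumerate}[(i)]
\item there are no inversions, the fibres and edge groups are nilpotent, and the bases are torsion-free and orientation-preserving, with unipotent cusp groups;
\item the closures in $(\pi_1M')_{(p)}$ of the vertex groups, edge groups and fibres are their pro-$p$ completions;
\item each base preserves a $\Z_p$-lattice $W\subseteq\g\otimes_\Q\Q_p$ and acts trivially on $W/pW$.
\end{enumerate}
\end{definition}

The next proof combines Hempel's compatible congruence quotients \cite{Hem} with the unfolding idea of Aschenbrenner and Friedl \cite{AF}. We use the observation that the closure in $\GL_d(\Z_p)$ of a finitely generated unipotent group of $p$-integral rational matrices is its pro-$p$ completion. Indeed, both have dimension equal to the Hirsch length, and the completion is torsion-free.

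\begin{proposition}\label{prop: neat}
For all but finitely many $p$, there is a finite cover $M_p$ of $M$ all of whose finite covers are $p$-neat.
\end{proposition}
\begin{proof}
Passing to the subgroup that preserves the bipartition of $T_M$ does not change the vertex groups, so we may assume that $\Gamma=\pi_1M$ acts without inversions. For each vertex group $A$, let $\lambda$ be the sum of the representation in Definition \ref{defn: piece}(iii), $\Ad$, and the orientation character of the base. We may assume that all these have the same degree $d$. Let $p>d$ be large enough that they are $p$-integral, and let $A(j)$ be the kernel of $\lambda$ modulo $p^j$.

Let $C\leq A$ be a boundary group, $F$ its Fitting subgroup, and $\mathfrak f$ the $\Z_p$-span of $\log F$ in the Mal'cev Lie algebra over $\Q_p$. The unipotent elements of $C$ form a nilpotent normal subgroup, which is therefore $F$. A matrix congruent to $1$ modulo $p$ with a unipotent power is unipotent, so $C\cap A(1)\leq F$; likewise $P\cap A(1)$ is unipotent. For large $p$ the map $\mathfrak f\to\mathfrak{gl}_d(\Z_p)$ induced by $\lambda$ reduces to an injection $\iota:\mathfrak f/p\mathfrak f\to\Lambda=\mathfrak{gl}_d(\F_p)$. Hence
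\[
C\cap A(j)=\{x\in F:\log x\in p^j\mathfrak f\},
\]
which is the same subgroup from both sides of the hypersurface. The groups $A/A(1)$ thus form a graph of finite groups. Its fundamental group is virtually free, so $\Gamma$ has a finite-index subgroup $\Gamma_1$ whose vertex stabilizers are the conjugates of the groups $A(1)$.

Each vertex group of $\Gamma_1$ carries homomorphisms
\[
\theta^j:A(j)\to\Lambda,\qquad x\mapsto p^{-j}(\lambda(x)-1)\bmod p,
\]
with kernel $A(j+1)$, invariant under conjugation by $A(1)$. On an edge group we have $\theta^j(x)=\iota(p^{-j}\log x)$. The maps from the two ends of an edge therefore differ by a linear automorphism of $\Lambda$ that can be chosen independently of $j$. These automorphisms define a homomorphism from the fundamental group of the graph $\Gamma_1\backslash T_M$ to the finite group $\GL(\Lambda)$. Let $M_p$ be the cover given by its kernel. After composing the maps $\theta^j$ at each vertex of this cover with a suitable element of $\GL(\Lambda)$, they agree on all edge groups.

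Let $\Delta_1$ have finite index in $\pi_1M_p$. Conditions (i) and (iii) hold for it by construction. Suppose that we have a subgroup $\Delta_j$ whose vertex stabilizers are the groups $\Delta_1\cap A(j)$, where $A$ now runs over all vertex stabilizers of $\Gamma$. The maps $\theta^j$ combine to a homomorphism $\Delta_j\to\Lambda$, sending stable letters to zero; let $\Delta_{j+1}$ be its kernel. Each $\Delta_j$ is subnormal of $p$-power index in $\Delta_1$, and so open in the pro-$p$ topology. By the observation above, (ii) holds for edge groups and fibres.

Finally, take a homomorphism from a vertex group $A'$ of $\Delta_1$ to a finite $p$-group. For large $j$ it kills the intersections of $\Delta_j$ with the incident edge groups. Its restriction to $A'\cap\Delta_j$ then extends to $\Delta_j$, by killing the other vertex groups and the stable letters. This proves (ii) for $A'$.
\end{proof}

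\section{Pro-$p$ completions of the pieces}

In this section $G$ is the pro-$p$ completion of the fundamental group of a $p$-neat manifold, and $v$ is a vertex of its pro-$p$ Bass--Serre tree. Up to conjugacy, $G_v=A_{(p)}$ for the group $A$ of a piece. We write $P_v$ for the closure of the fibre, so that $G_v/P_v=L_{(p)}$. The representation $\Ad$ extends to $G_v$. Since it is faithful on $L$, the group $G_v$ is not virtually soluble. For $x\in G_v$, the logarithm of $\Ad x$ converges and is a derivation, so
\[
\log\Ad x=\ad\xi(x)
\]
for a unique $\xi(x)\in\g\otimes\Q_p$. The map $\xi$ is continuous and equivariant, and $\xi(x)=0$ only if $\Ad x=1$.

We start with the rigid case.

\begin{proposition}\label{prop: rigid}
Let $v$ be rigid and let $J$ be a nilpotent normal subgroup of $G_v$. Then $\Ad J=1$, and every action of $G_v/J$ on a pro-$p$ tree with nilpotent edge stabilizers fixes a vertex.
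\end{proposition}
\begin{proof}
The vectors $\xi(x)$, for $x\in J$ with $\Ad x$ central in $\Ad J$, span an $L$-invariant abelian subalgebra. Over $\overline\Q_p$, the algebra $\g$ is a sum of simple ideals, on each of which $L$ acts irreducibly by the Borel density theorem. The subalgebra projects to zero in each of them. So the nilpotent group $\Ad J$ has trivial centre, and is trivial.

Suppose that there is an action without a fixed vertex, and let $H$ be an edge stabilizer in $G_v$. Then $\Ad H$ is nilpotent. Either it is trivial, or it has a non-trivial central element $\Ad x$ and fixes $\xi(x)$. In both cases $H$ fixes a non-zero vector of $W$. Apply Proposition \ref{prop: bending}, taking for the $Q_i$ the group $P_v$ and the closures of the boundary groups. We obtain a non-zero class in $H^1(U,\g\otimes\Q_p)$, which remains non-zero on the dense subgroup $A\cap U$. It vanishes on $P\cap U$, which acts trivially, so it comes from the image $L'$ of $A\cap U$ in $L$. There it vanishes on all cusp groups. This contradicts Theorem \ref{thm: rigidity}, after extending scalars to $\Q_p$.
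\end{proof}

\begin{corollary}\label{cor: rigid not Seifert}
The stabilizer of a rigid vertex does not embed in the stabilizer of a Seifert vertex of any $p$-neat manifold.
\end{corollary}
\begin{proof}
Otherwise $G_v/J$ embeds in $(\pi_1\Sigma)_{(p)}$, for a nilpotent normal subgroup $J$ and an orientable hyperbolic surface $\Sigma$. If $\Sigma$ has boundary then $G_v/J$ is free pro-$p$. If $\Sigma$ is closed, a non-separating simple closed curve gives an action on a pro-$p$ tree with procyclic edge stabilizers. By Proposition \ref{prop: rigid}, $G_v/J$ fixes a vertex. So it has infinite index in the Demushkin group $(\pi_1\Sigma)_{(p)}$, and is again free. But then it acts freely on its Cayley tree, contradicting Proposition \ref{prop: rigid}.
\end{proof}

For Seifert pieces we need a relative statement, which we prove by filling as in \cite[Lemma 3.4]{WZ19}. A \emph{peripheral} subgroup of $L_{(p)}$ is a conjugate of the closure of a cusp group.

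\begin{lemma}\label{lem: surface}
Let $v$ be Seifert. Suppose that $L_{(p)}$ acts on a pro-$p$ tree $D$, that the peripheral subgroups are elliptic, and that every edge stabilizer lies in a peripheral subgroup. Then $L_{(p)}$ fixes a vertex.
\end{lemma}
\begin{proof}
If not, (T6) gives an open normal subgroup $U\neq\wt U$. Let $R\leq\wt U$ be generated by the intersections of $U$ with the peripheral subgroups. Then $U/R$ is the pro-$p$ completion of a closed orientable surface group, and it acts on the pro-$p$ tree $R\backslash D$, freely on the edge set $E$. Since $U\neq\wt U$, there is a non-zero class $\delta(a)\in H^1(U/R,\F_p)$. For every $y\in H^1(U/R,\F_p)$ we have $\delta(a)\cup y=\delta(a\cup y)=0$, because $a\cup y$ lies in $H^1(U/R,C(E,\F_p))=0$. This contradicts the non-degeneracy of the cup product of the surface.
\end{proof}

When the base has small dimension, we can also control intersections of edge groups.

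\begin{lemma}\label{lem: malnormal}
Suppose that the base of $v$ has dimension two or three. If $e_1,e_2$ are distinct edges at $v$ then $G_{e_1}\cap G_{e_2}=P_v$.
\end{lemma}
\begin{proof}
The group $L_{(p)}$ acts on the infinite profinite space of edges at $v$, with the peripheral subgroups as stabilizers. Choose an open subgroup $U$ with at least three orbits, such that $e_1,e_2$ lie in different orbits. The orbits correspond to the cusps of the lattice $L'=L\cap U$, and $U=L'_{(p)}$. So $U_{e_1},U_{e_2}$ are conjugate in $U$ to the closures of groups $C_1,C_2$ of different cusps. Peripheral subgroups are torsion-free, so it suffices to show that $U_{e_1}\cap U_{e_2}=1$.

In dimension two, the classes of the two cusps are linearly independent in $H_1(L',\Z_p)$, and the claim follows.

In dimension three, let $\langle\,,\rangle$ be the $k$-valued Killing form of $\g$, and let $z$ be a cocycle on $L'$ with values in the first factor $\mathfrak{sl}_2(k)$. After scaling, $(z,\Ad)$ maps $L'$ into a pro-$p$ subgroup of $W\rtimes\GL(W)$, so $z$ extends to $U$. Consider the continuous function
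\[
t:U\to k\otimes\Q_p,\qquad t(x)=\langle z(x),\xi(x)\rangle .
\]
It is invariant under conjugation, since $z(gxg^{-1})=gz(x)+(1-gxg^{-1})z(g)$ and $gxg^{-1}$ fixes $g\xi(x)$.

On a cusp group $C_i$, the first component of $\xi(x)$ is $s(x)\nu$, for a nilpotent element $\nu$ and an injective homomorphism $s:C_i\to k$. Choose $h$ with $[h,\nu]=2\nu$. Pairing the identity $(x-1)z(y)=(y-1)z(x)$ with $h$ gives $s(x)\langle z(y),\nu\rangle=s(y)\langle z(x),\nu\rangle$ for $x,y\in C_i$. Hence $t=\kappa_is^2$ on $C_i$, for some $\kappa_i\in k$.

Up to a non-zero constant, $t(x)$ is the derivative of the trace of the parabolic element $x$ in the direction $z$. By Thurston's Dehn surgery theory, the traces of one primitive element from each cusp are local coordinates on the character variety at the holonomy \cite[Appendix B]{BP}. So $z\mapsto(\kappa_i)$ is onto over $\mathbb{C}$, hence over $k$, and we may take $\kappa_1\neq0$ and $\kappa_2=0$. Then $t$ vanishes on $U_{e_2}$. It is non-zero on $U_{e_1}\smallsetminus 1$, because $s$ embeds $C_1\otimes\Z_p$ in the reduced ring $k\otimes\Q_p$.
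\end{proof}

\section{Detecting the decomposition}

We can now state the pro-$p$ theorem. Together with Proposition \ref{prop: neat}, it gives Theorem \ref{introthm: pro-p}.

\begin{theorem}\label{thm: pro-p}
Let $G$ be the pro-$p$ completion of the fundamental groups of two $p$-neat $n$-manifolds, with pro-$p$ Bass--Serre trees $T,T'$.
\begin{enumerate}[(i)]
\item There is a $G$-equivariant homeomorphism $\phi:V(T)\to V(T')$, and $\phi(v)$ is the only vertex of $T'$ fixed by any open subgroup of $G_v$.
\item The graphs $G\backslash T$ and $G\backslash T'$ have the same number of edges. If it is not zero, the bases of $v$ and $\phi(v)$ have the same symmetric space.
\item If the bases of $T$ have dimension at most three, then $\phi$ extends to an equivariant isomorphism $T\to T'$ of unoriented profinite graphs.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop: rigid}, the rigid vertex groups of each tree are elliptic in the other. We next deal with the Seifert vertices. The tree $T'$ is not known to be acylindrical, so a fibre might fix a large subtree.

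\begin{lemma}\label{lem: Seifert}
If $v$ is a Seifert vertex of $T$, then $G_v$ fixes a vertex of $T'$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor: normal elliptic}, every fibre of $T$ is elliptic in $T'$. We claim that so is $G_e$, for each edge $e$ joining $v$ to a vertex $u$. This is clear if $u$ is rigid. If $u$ is Seifert then $P_u$ and $P_v$ are the kernels of two independent homomorphisms $G_e\to\Z_p$, by Definition \ref{defn: decomposition}. Thus
\begin{equation}\label{eq: fibres}
P_uP_v\text{ is open in }G_e,\qquad\dim(P_u\cap P_v)=n-3 .
\end{equation}
By (T3), $P_u$ fixes a vertex in the fixed tree of $P_v$, and then the finite group $G_e/P_uP_v$ fixes a vertex in the fixed tree of $P_uP_v$. This proves the claim.

Suppose that $G_v$ is not elliptic in $T'$, and let $D\subseteq T'$ be the fixed tree of $P_v$. Let $S$ be the closed set of Seifert vertices $w$ of $D$ with $P_v\leq P_w$. By Lemma \ref{lem: malnormal}, a Seifert vertex of $D$ outside $S$ lies on only one edge of $D$. Let $E_1$ be the clopen set of edges of $D$ with two Seifert ends. As $\dim P_v=n-2$, statement (\ref{eq: fibres}) for $T'$ shows that no edge has both ends in $S$.

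The edges in $E_1$ with no end in $S$ form an open set. Any non-empty clopen subset of this set shares no endpoint with the other edges of $D$, and so is all of $E(D)$ by (T1). If there were such an edge, $D$ would therefore be a single edge, and $G_v$ would fix it. So each $e\in E_1$ has exactly one end $c(e)$ in $S$, and its other end is a leaf of $D$. The map $c$ is continuous, since the two possible choices of end are closed conditions.

Remove $E_1$ and these leaves from $D$, to obtain a $G_v$-invariant subgraph $D_0$. It is closed, as its vertices are the points of $c(E_1)$ and the ends of the edges outside $E_1$. It is connected, because a partition of $D_0$ into clopen subgraphs extends to $D$ by placing each $e\in E_1$ and its leaf with $c(e)$. So $D_0$ is a pro-$p$ tree on which $G_v/P_v$ acts. The peripheral subgroups are elliptic in it, by the claim and (T3).

Every edge $e'$ of $D_0$ has a rigid end $w$. The group $G_w$ fixes a vertex of $T$, which is not $v$ by Corollary \ref{cor: rigid not Seifert}. By (T2), $G_v\cap G_{e'}$ fixes an edge of $T$ at $v$, so its image in $G_v/P_v$ lies in a peripheral subgroup. Lemma \ref{lem: surface} now gives a fixed vertex, a contradiction.
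\end{proof}

The passage from vertices to edges is the same for pro-$p$ and for profinite trees.

\begin{lemma}\label{lem: edges}
Let $G$ act on trees $T,T'$ with finite quotients, in either the pro-$p$ or the profinite setting, and let $\phi:V(T)\to V(T')$ be an equivariant homeomorphism. Suppose that no edge stabilizer of $T'$ fixes two distinct edges of $T$ with a common end. Then $\phi$ extends to an equivariant isomorphism of unoriented profinite graphs.
\end{lemma}
\begin{proof}
Let $e'$ be an edge from $\phi(u)$ to $\phi(v)$. Then $G_{e'}$ fixes $[u,v]$, so no two edges of $[u,v]$ have a common end. By (T1), $[u,v]$ is a single edge. Hence $\phi^{-1}$ extends to an equivariant injection $T'\to T$, which is continuous since there are finitely many orbits. Its image is a subtree containing every vertex, so it contains every geodesic and is all of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: pro-p}]
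By Proposition \ref{prop: rigid} and Lemma \ref{lem: Seifert}, each $G_v$ fixes a vertex $\phi(v)$ of $T'$. No open subgroup of $G_v$ is nilpotent, so by (T2) none fixes a second vertex. Hence $\phi$ is equivariant, and it is continuous because there are finitely many orbits. The map defined symmetrically is its inverse, since a vertex stabilizer fixes only one vertex of its own tree. This proves (i).

The subgroup $\wt G$ is now the same for both trees, and the rank of $G/\wt G$ is the first Betti number of both quotient graphs. So they have the same number of edges. By Corollary \ref{cor: rigid not Seifert}, $v$ is Seifert if and only if $v'=\phi(v)$ is. Suppose that both are rigid, and let $e$ be an edge at $v$. By (T2), $G_e\leq G_{e'}$ for an edge $e'$ at $v'$, and $G_e$ is open in $G_{e'}$ as both have dimension $n-1$. The adjoint representation of $v'$ kills $P_v$, by Proposition \ref{prop: rigid}, and its kernel on $G_{e'}$ is $P_{v'}$. So $P_v\leq P_{v'}$, and by symmetry they are equal. The cusp groups $G_e/P_v$ and $G_{e'}/P_{v'}$ therefore have isomorphic Lie algebras. The dimension of this algebra is $\dim\X-1$, and its derived algebra has dimension $0$, $1$, $3$ or $7$ according as $\X$ is real, complex, quaternionic or octonionic. This proves (ii).

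Part (iii) follows from Lemmas \ref{lem: malnormal} and \ref{lem: edges}, since fibres have dimension less than $n-1$.
\end{proof}

We now pass to the profinite completion. The following is the precise form of Theorems \ref{introthm: pieces} and \ref{introthm: graph}.

\begin{theorem}\label{thm: main}
Let $M,N$ be closed aspherical $n$-manifolds with rank-one decompositions, and let $f:\wh{\pi_1M}\to\wh{\pi_1N}$ be an isomorphism. There is an $f$-equivariant homeomorphism
\[
\phi:V(\wh T_M)\to V(\wh T_N).
\]
The numbers of one-sided and of two-sided hypersurfaces agree, and if the decompositions are non-trivial then $\phi$ preserves the symmetric space of the base. If $\pi_1M$ is good, or the bases of $M$ have dimension at most three, then $\phi$ extends to an $f$-equivariant isomorphism $\wh T_M\to\wh T_N$ of unoriented profinite graphs.
\end{theorem}
\begin{proof}
Identify the completions by $f$ and call the resulting group $G$. Choose $p$ so that Proposition \ref{prop: neat} applies to both manifolds. Every sufficiently small open normal subgroup $U$ defines $p$-neat covers $M_U,N_U$. Its maximal pro-$p$ quotient $U/R_U$ is the pro-$p$ completion of both of their groups, and their pro-$p$ trees are $R_U\backslash\wh T_M$ and $R_U\backslash\wh T_N$. Theorem \ref{thm: pro-p} gives a homeomorphism $\phi_U$ between the vertex sets. By the uniqueness in part (i), it is $G$-equivariant. The same uniqueness shows that $\phi_{U'}$ covers $\phi_U$ when $U'\leq U$, since a vertex stabilizer in $U'/R_{U'}$ maps onto an open subgroup of a vertex stabilizer in $U/R_U$. We set $\phi=\varprojlim\phi_U$. The statements about bases follow from parts (ii) and (iii), as an edge of a tree is determined by its ends.

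The quotient of $G$ by its vertex stabilizers has abelianization $\wh\Z^b\times(\Z/2)^s$. Here $s$ is the number of one-sided hypersurfaces, and $b$ is the first Betti number of the graph dual to the two-sided ones. Since the numbers of pieces agree, so do the numbers of hypersurfaces of each kind.

Suppose finally that $\pi_1M$ is good. We apply Lemma \ref{lem: edges} to an open subgroup acting without inversions. Assume for a contradiction that the stabilizer of an edge $e'$ of $\wh T_N$ fixes distinct edges $e_1,e_2$ of $\wh T_M$. Edge stabilizers have infinite index in vertex stabilizers. So we may choose $U$ as above such that $M_U$ is orientable, $e_1$ and $e_2$ have distinct images in $Y=U\backslash\wh T_M$, and the stabilizer in $G/U$ of each vertex of $Y$ has orbits of size at least three on the incident edges.

No set of one or two edges disconnects $Y$. This is the usual argument with atoms from graph theory. Among the non-empty proper sets of vertices with the least possible number of boundary edges, choose a smallest one $Z$. It contains at most half of the vertices. If a translate $gZ$ meets $Z$, then $Z\cup gZ$ is proper, and the inequality $|\partial(Z\cap gZ)|+|\partial(Z\cup gZ)|\leq2|\partial Z|$ forces $gZ=Z$. So the stabilizer of any vertex of $Z$ preserves $\partial Z$, whence $|\partial Z|\geq3$.

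There is therefore a loop in $M_U$ that crosses the hypersurface of $e_1$ once and misses that of $e_2$. By goodness, its Poincar\'e dual gives classes $\alpha_j\in H^{n-1}(U,\Z/p^j)$ for all $j$. Each edge stabilizer in $U$ is pronilpotent, and by neatness its Sylow $p$-subgroup is the pro-$p$ completion of the group of the corresponding hypersurface. It thus has the same cohomology with $\Z/p^j$ coefficients as that hypersurface. Consequently $\alpha_j$ vanishes on $U_{e_2}$ and restricts to a generator on $U_{e_1}$. The Sylow $p$-subgroup $H$ of $U_{e'}$ has dimension $n-1$, so it has some finite index $p^i$ in that of $U_{e_1}$. The restriction of $\alpha_j$ to $H$ is then $p^i$ times a generator, and is non-zero for $j>i$. This contradicts $H\leq U_{e_2}$.
\end{proof}

\begin{remark}\label{rem: dimension three}
Let $M$ be a closed, orientable, irreducible 3-manifold. If $\pi_1M$ is virtually soluble, which can be read from $\wh{\pi_1M}$, then its geometric decomposition is trivial. Otherwise that decomposition is a rank-one decomposition, by geometrization and Example \ref{ex: products}. The tree used in \cite{WZ19} is obtained from $\wh T_M$ by subdividing the inverted edges, and the closures of the vertex groups are their profinite completions \cite{WZ10}. So Theorem \ref{thm: main} contains \cite[Theorem 4.3]{WZ19}.
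\end{remark}

\section{Hilbert modular pieces}

In this section we prove Theorem \ref{introthm: counterexample}. The hypothesis of Lemma \ref{lem: edges} fails when different boundary groups of a piece become conjugate in the completion, and edges can then slide over each other. We obtain such a piece from the congruence subgroup property, which is also the source of Stebe's failures of conjugacy separability \cite{Ste}.

Let $\OO$ be the ring of integers of a real quadratic field, let $q=3\cdot5\cdot7\cdot11$, and let $A$ be the kernel of $\SL_2(\OO)\to\SL_2(\OO/q)$. This group is torsion-free. Truncating the cusps of $A\backslash(\HH^2\times\HH^2)$ gives a compact, orientable, aspherical 4-manifold $X$. Its boundary components $\partial_1X,\ldots,\partial_kX$ are $\pi_1$-injective Sol-manifolds, whose groups $C_1,\ldots,C_k$ are stabilizers of points on the projective line over the field.

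\begin{lemma}\label{lem: conjugate cusps}
We have $k\geq3$ and, after renumbering, there are isomorphisms $C_1\to C_2$ and $C_1\to C_3$ induced by conjugation by elements of $\wh A$.
\end{lemma}
\begin{proof}
By Serre's theorem \cite{Ser}, the congruence kernel of $\SL_2(\OO)$ is trivial, so $\wh A$ is the kernel of $\SL_2(\wh\OO)\to\SL_2(\OO/q)$. For each of the sixteen solutions of $a^2=1$ in $\Z/q$, choose $\gamma_a\in\SL_2(\Z)$ congruent to the scalar matrix $a$. Choose also a lift $\hat a\in\wh\Z$ of $a$ whose component at every prime is $\pm1$. The scalar $\hat a$ is central in $\SL_2(\wh\OO)$, and $\hat a\gamma_a\in\wh A$. So conjugation by $\gamma_a$ is an automorphism of $A$ that becomes inner in $\wh A$. It takes the stabilizer of $\infty$ to that of $\gamma_a\infty$.

If $\gamma\gamma_a\infty=\gamma_b\infty$ with $\gamma\in A$, then $\gamma_b^{-1}\gamma\gamma_a$ is upper triangular, so $b^{-1}a$ is the reduction of a unit. The group $\OO^\times$ has two generators, so its image modulo $q$ contains at most four solutions of $x^2=1$. Hence the points $\gamma_a\infty$ represent at least four cusps.
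\end{proof}

\begin{proof}[Proof of Theorem \ref{introthm: counterexample}]
Take copies $X_i$ of $X$ and copies $X'_i$ of its mirror image, for $i\in\Z/m$. Given a permutation $\tau$ of $\Z/m$, put
\[
\sigma_2(i)=i+1,\qquad\sigma_3=\tau,\qquad\sigma_j=\mathrm{id}\quad(j\neq2,3).
\]
Glue $\partial_jX_i$ to $\partial_jX'_{\sigma_j(i)}$ by the identity, and give the corresponding edge the colour $j$. The result is a closed, orientable, aspherical 4-manifold $M_\tau$, with underlying graph $Y_\tau$. The congruence quotients of $A$ are compatible with the gluings, and each $C_j$ is closed in the congruence topology. So a non-trivial element of $\pi_1M_\tau$ survives in the fundamental group of a graph of finite groups, and $\pi_1M_\tau$ is residually finite.

\emph{The completion does not depend on $\tau$.} It is the fundamental group of the graph of profinite completions, and this is unchanged when an edge map is composed with an inner automorphism of the vertex group. By Lemma \ref{lem: conjugate cusps}, we may therefore give every edge of colour $1$, $2$ or $3$ the group $\wh C_1$, attached by the natural map at both ends. The edges of colours $1$ and $2$ form a cycle through all the vertices. Remove one of them to get a maximal tree. In the resulting presentation, the copies of $\wh C_1$ in the $2m$ vertex groups are all identified. Each edge of colour $3$ then contributes a stable letter that centralizes this subgroup, whatever its ends. The other edges do not involve $\tau$, so the presentation is independent of $\tau$.

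The manifolds $M_\tau\times(S^1)^{n-4}$ thus have residually finite fundamental groups with isomorphic completions.

\emph{The JSJ graph is $Y_\tau$.} The group $A$ has property FA \cite{Mar}. In any action of $A\times\Z^{n-4}$ on a tree with virtually polycyclic edge stabilizers, $A$ fixes a unique vertex, which is then fixed by the whole group. So our splitting is a JSJ decomposition over virtually polycyclic subgroups in the sense of \cite{GL}. Moreover, its tree is determined by the abstract group. The vertices correspond to the maximal subgroups that are elliptic in all such splittings. Distinct cusp stabilizers of $A$ have cyclic intersection, so two vertices are adjacent exactly when the intersection of their stabilizers has Hirsch length $n-1$.

\emph{There are many graphs.} The permutation $\tau$ can be recovered from $Y_\tau$, the colouring of its $km$ edges and the vertex $X_0$. So the $m!$ permutations give at least
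\[
\frac{m!}{2m\,k^{km}}
\]
isomorphism types of graphs. This number tends to infinity with $m$.
\end{proof}

\end{document}
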